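\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\f g}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Lagrangian subalgebras and dynamical r-matrices over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to gauge transformations, the germs of holomorphic dynamical $r$-matrices with nonzero coupling constant on a complex simple Lie algebra $\g$, over an arbitrary subalgebra $\f l$ and at an arbitrary point $\mu\in\f l^*$. We prove that such a germ forces $\mu$ to have a Jordan decomposition whose semisimple part has a stabilizer $\f s$ reductive in $\g$. The gauge classes then correspond to the Lagrangian subalgebras of $\g\oplus\g$ which meet the diagonal in $\f s$. In particular, a dynamical $r$-matrix regular at the origin always has a reductive base.
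\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with Casimir element $\Omega$, and let $\f l\subset\g$ be a subalgebra. A {\em dynamical $r$-matrix over $\f l$} is an $\f l$-equivariant holomorphic function $r$, from an open subset of $\f l^*$ to $\g\otimes\g$, which satisfies the classical dynamical Yang--Baxter equation
\begin{equation}\label{cdybe}
Alt(dr)+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0
\end{equation}
and $r+r^{21}=\epsilon\Omega$. Throughout, the coupling constant $\epsilon$ is nonzero. The substitution $r(\lam)\mapsto tr(t\lam)$ then allows us to take $\epsilon=2$.

For $\f l=0$ the solutions were classified by Belavin and Drinfeld \cite{BD}, and for a Cartan subalgebra $\f l=\f h$ by Etingof and Varchenko \cite{EV}. Following work of Lu \cite{Lu}, Liu and Xu \cite{LX} matched the solutions over $\f h$ with the Lagrangian subalgebras $W\subset\g\oplus\g$ such that $W\cap\g=\f h$, where $\g$ is embedded diagonally. Subalgebras of $\f h$ were treated in \cite{S} and \cite[Appendix A]{ES2}.

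For nonabelian $\f l$, Etingof and Schiffmann \cite{ES} determined the formal solutions at $0\in\f l^*$, assuming that $\f l$ has an invariant complement in $\g$ compatible with $\Omega$. Their result is related to homogeneous spaces and Lagrangian subalgebras in \cite{KS,KMST}. Parmentier and Pujol \cite{PP} found analytic representatives of the formal classes, and Pujol \cite{Pu} needs only the invariant complement. Without a complement, and for general $\g$, the moduli space can be infinite dimensional \cite[Remark 2]{ES}. One is thus led to

\begin{quote}
{\bf Problem 1}. Which subalgebras $\f l$ of a simple Lie algebra carry a dynamical $r$-matrix, and at which points of $\f l^*$ can it be regular?
\end{quote}

Over $\f h$ all points of the base are alike. In general they are not, and a solution need not extend to the origin. Hence we also ask

\begin{quote}
{\bf Problem 2}. What replaces the correspondence of Liu and Xu for an arbitrary $\f l$ and an arbitrary point $\mu\in\f l^*$?
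\end{quote}

This paper solves both problems. Write $\f l_\nu$ for the coadjoint stabilizer of $\nu\in\f l^*$, and $\la\cdot,\cdot\ra$ for the Killing form of $\g$. By a {\em Jordan decomposition} of $\mu$ we mean an expression
\begin{equation}\label{jordan}
\mu=\nu+\la n,\cdot\ra|_{\f l},\qquad \f s=\f l_\nu\mbox{ reductive in }\g,\qquad n\in[\f s,\f s]\mbox{ nilpotent}.
\end{equation}
Here ``reductive in $\g$'' means that $\g$ is a semisimple $\f s$-module. We prove that no dynamical $r$-matrix is regular at $\mu$ unless $\mu$ has a Jordan decomposition. If it has one, the gauge classes of germs at $\mu$ correspond bijectively to the Lagrangian subalgebras $W$ with $W\cap\g=\f s$, taken modulo the centralizer of $\f s$ (Theorem \ref{main}). These $W$ are listed by generalized Belavin--Drinfeld triples.

At $\mu=0$ this shows that the invariant complement assumed in \cite{ES,PP,Pu} exists whenever there is a holomorphic solution. It also shows that $\f l$ carries a solution somewhere iff some stabilizer $\f l_\lam$ is toral. This is the case for many non-reductive $\f l$, such as Borel and Frobenius subalgebras. The classification is local. We do not decide when a germ extends to a single-valued meromorphic function on $\f l^*$, and we do not treat $\epsilon=0$.

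The main new step is the existence of the Jordan decomposition, proved in Section 5. The idea is to degenerate a solution, by conjugation, to one whose symmetry group is reductive. A periodicity argument, which needs $\epsilon\neq0$, controls the limit, and the stability of semisimple subalgebras carries the conclusion back to the given solution. Section 2 collects notation and known facts. Section 3 passes from $\f l$ to $\f s$. Section 4 gives a holomorphic version of the known formal classification over a reductive base. The classification is assembled in Section 6.

\section{Preliminaries}

From now on $\g$ may be any complex semisimple Lie algebra, with Killing form $\la\cdot,\cdot\ra$ and adjoint group $G\subset End(\g)$. The symbols $*$ and $\perp$ refer to this form, and $\g^{\f k}$ is the centralizer of $\f k$.

It is convenient to allow a $2$-cocycle $\om$ on $\f l$. Put $\om_\lam=\om+\lam([\cdot,\cdot])$ for $\lam\in\f l^*$, and
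\[
K(\f l,\om)=\{(a,x)\in\f l\times\g\mid \la x,b\ra=\om(a,b),\ \forall b\in\f l\}.
\]
For $x\in\g$, let $\partial_x$ be the derivative on $\f l^*$ along $\la x,\cdot\ra|_{\f l}$. A function $R$ with values in $End(\g)$ is {\em equivariant} if
\begin{equation}\label{equiv}
\partial_xR(\lam)=-[\ad a,R(\lam)],\qquad\forall (a,x)\in K(\f l,\om_\lam).
\end{equation}
A {\em solution over $(\f l,\om)$} is an equivariant holomorphic function $R$ with values in $\f{so}(\g)$ such that
\begin{equation}\label{Y}
Y(R)(x,y,z):=\la[x,y],z\ra+\sum_{c.p.}\big(\la[Rx,Ry],z\ra-\la(\partial_xR)y,z\ra\big)=0.
\end{equation}
For $\om=0$ these are the dynamical $r$-matrices over $\f l$, through $\la r-\Omega,x\otimes y\ra=\la x,Ry\ra$. A germ at $\mu$ over $\f l$ is the same as a germ at $0$ over $(\f l,\mu([\cdot,\cdot]))$. Define $c(x,y)\in\f l$ by $\la c(x,y),z\ra=\la(\partial_zR)x,y\ra$. Then Equation (\ref{Y}) reads
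\begin{equation}\label{Y2}
[Rx,Ry]-R([Rx,y]+[x,Ry])+[x,y]=(\partial_xR)y-(\partial_yR)x+c(x,y).
\end{equation}

Equip $\g\oplus\g$ with the difference of the two Killing forms. The following Lagrangian subalgebras appear, in another notation, in \cite[Section 3]{PP}.

\begin{lem}\label{W}
Let $R$ be a solution and $\Psi(a,x)=(Rx+a-x,\,Rx+a+x)$. Then $W_R(\lam)=\Psi(K(\f l,\om_\lam))$ is a Lagrangian subalgebra of $\g\oplus\g$, and $W_R(\lam)\cap\g=\ker\om_\lam$.
\end{lem}
\pf The map $\Psi$ is injective, and $\la a,x\ra=0$ on $K(\f l,\om_\lam)$. So $W_R(\lam)$ is a Lagrangian subspace with the stated intersection. For $(a,x),(b,y)\in K(\f l,\om_\lam)$, Equations (\ref{equiv}) and (\ref{Y2}) give
\[
[\Psi(a,x),\Psi(b,y)]=\Psi\big([a,b]+c(x,y),\ [Rx+a,y]+[x,Ry+b]\big).
\]
The argument on the right lies in $K(\f l,\om_\lam)$. Indeed, for $e\in\f l$ we have
\[
\la[Rx,y]+[x,Ry],e\ra=\la[\ad e,R]x,y\ra=\om_\lam(c(x,y),e),
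\]
and $\la[a,y]+[x,b],e\ra=\om_\lam([a,b],e)$ by the cocycle identity. \qed

Let $\gamma$ be an equivariant holomorphic map into $G$. Define $\beta:\g\to\g$ by $\ad(\beta x)=\gamma^{-1}\partial_x\gamma$. Then $\beta^*$ has values in $\f l$, and $\beta x=a-\gamma^{-1}a$ for $(a,x)\in K(\f l,\om_\lam)$. The {\em gauge transform} of $R$ is
\begin{equation}\label{gauge}
R^\gamma=\gamma(R+\beta-\beta^*+\tau)\gamma^{-1},\qquad \la\tau x,y\ra=\om_\lam(\beta^*x,\beta^*y).
\end{equation}
This is an action on dynamical $r$-matrices (\cite[Proposition 1.2]{EV}, \cite[Section 2]{ES}; for the signs see the remark after Theorem \ref{main}). If $(a,x)\in K(\f l,\om_\lam)$, then $(a+\beta^*x,\gamma x)\in K(\f l,\om_\lam)$ and $R^\gamma\gamma x+a+\beta^*x=\gamma(Rx+a)$. Hence
\begin{equation}\label{cov}
W_{R^\gamma}(\lam)=\gamma(\lam)\,W_R(\lam).
\end{equation}

For a parabolic subalgebra $\f p$, decompose its reductive quotient into the semisimple part $\bar{\f p}$ and the center $\f z$. Let $\bar x$ and $x_{\f z}$ be the corresponding components of $x\in\f p$.

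\begin{thm}[\cite{Ka}, see also \cite{EL}]\label{kar}
The Lagrangian subalgebras of $\g\oplus\g$ are the
\[
W(\f p,\f p',\theta,V)=\{(x,y)\in\f p\oplus\f p'\mid\theta\bar x=\bar y,\ (x_{\f z},y_{\f z'})\in V\},
\]
where $\f p,\f p'$ are parabolic, $\theta:\bar{\f p}\to\bar{\f p}'$ is an isometric isomorphism, and $V\subset\f z\oplus\f z'$ is Lagrangian.
\end{thm}

In particular, $W\cap\g$ contains the nilpotent part of each of its elements.

We also use the following standard facts. In the first three, $v$ is a vector in a finite-dimensional rational module of a reductive group $H$.
\begin{enumerate}
\item[(F1)] If $Hv$ is closed, the stabilizer of $v$ is reductive \cite{Ma}.
\item[(F2)] If a torus $T\subset H$ fixes $v$ and $Z_H(T)v$ is closed, then $Hv$ is closed \cite{Luna}.
\item[(F3)] If $Hv$ is not closed, then $v$ has only nonnegative weights for some nontrivial cocharacter of $H$ \cite{Bi}.
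\item[(F4)] Let $\f k$ be semisimple. A homomorphism from $\f k$ to a Lie algebra persists, with a small change, under a small change of the bracket of the target \cite{PR}. Nearby homomorphisms from $\f k$ to a fixed Lie algebra are conjugate by an element near the identity \cite{NR}.
\end{enumerate}

\section{Reduction of the base}

The first lemma is the restriction construction of \cite[Theorem 3.14]{EV}, \cite{FGP} and \cite{EE}. We prove it because we need a cocycle, both directions, and gauge transformations.

Suppose that $\f l=\f s\oplus\f m$, where $\f s$ is a subalgebra, $[\f s,\f m]\subset\f m$ and $\om(\f s,\f l)=0$. Identify $\f s^*$ with the annihilator of $\f m$. At points $\lam\in\f s^*$ where $\om_\lam|_{\f m}$ is nondegenerate, define $\rho(\lam):\g\to\f m$ by
\[
\om_\lam(\rho x,b)=\la x,b\ra,\qquad\forall b\in\f m.
\]
The function $\rho$ is skew and $\f s$-equivariant.

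\begin{lem}\label{red}
At such a point, $R\mapsto\tilde R=R|_{\f s^*}+\rho$ is a bijection from germs of solutions over $(\f l,\om)$ to germs of solutions over $(\f s,0)$. It intertwines the gauge actions, restriction identifies the two gauge groups, and $W_{\tilde R}(\lam)=W_R(\lam)$.
\end{lem}
\pf Let $L$ be a local group of $\f l$, acting on $\f l^*$ by the vector fields $-\om_\lam(a,\cdot)$. By nondegeneracy, $L\times\f s^*\to\f l^*$ is a submersion at the given point. Counting dimensions, its fibers are the local orbits of $\f s$. So restriction is a bijection from $\f l$-equivariant to $\f s$-equivariant germs. As $Y(R)$ is equivariant, it suffices to prove $Y(R)=Y(\tilde R)$ on $\f s^*$.

Write $\partial'$ for derivatives on $\f s^*$. Since $\om_\lam(\f s,\f m)=0$, Equation (\ref{equiv}) gives $\partial_xR=\partial'_xR-[\ad\rho x,R]$. Moreover
\[
\la[\ad\rho x,R]y,z\ra=\la[\rho x,Ry],z\ra+\la[Rz,\rho x],y\ra,
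\]
which accounts for the mixed terms of $Y(\tilde R)$. Differentiating the definition of $\rho$ gives $\la(\partial'_x\rho)y,z\ra=\la x,[\rho y,\rho z]_{\f s}\ra$. Therefore
\[
Y(\tilde R)-Y(R)=\sum_{c.p.}\la[\rho x,\rho y]_{\f m},z\ra=\sum_{c.p.}\om_\lam(\rho z,[\rho x,\rho y])=0.
\]

Let $\beta',\tau'$ be associated with $\gamma|_{\f s^*}$. Then $\beta=\beta'+(1-\gamma^{-1})\rho$ and $\tau=\tau'-(1-\gamma^{-1})\rho(1-\gamma)$. Thus
\[
\beta-\beta^*+\tau=\beta'-\beta'^*+\tau'+\rho-\gamma^{-1}\rho\gamma,
\]
that is, $R^\gamma+\rho=\tilde R^\gamma$. Finally, $K(\f l,\om_\lam)$ consists of the pairs $(a+\rho x,x)$ with $(a,x)\in K(\f s,\lam([\cdot,\cdot]))$. This gives the last assertion. \qed

Now let $\f s$ be reductive in $\g$, with center $\f z$ and $\f k=[\f s,\f s]$. Write $\f s^*=\f k\oplus\f z^*$ using the Killing form, and let $\mathcal N\subset\f k$ be the nilpotent cone.

\begin{lem}\label{cone}
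Let $n\in\mathcal N$. Every equivariant germ $f$ at $n$, with values in $\f{so}(\g)$ or in $G$, extends to an equivariant holomorphic map on a neighborhood of $\mathcal N$ in $\f s^*$. The extension is unique as a germ along $\mathcal N$.
\end{lem}
\pf Let $\Gamma\subset G$ be the connected group of $\f k$, and let $\chi:\f s^*\to\C^r$ be the quotient map for $\Gamma$. We use these results of Kostant \cite{Ko}. Regular elements are dense in $\mathcal N$. Non-regular elements of $\f s^*$ have codimension at least $3$. Through each regular nilpotent passes a slice $\Sigma$ to the regular orbits, mapped isomorphically onto $\C^r$ by $\chi$. The stabilizer of a regular element is generated by its identity component and the center of $\Gamma$.

Let $f$ be defined on $U$. Choose a regular nilpotent $e$ in the connected component of $n$ in $U\cap\mathcal N$, a slice $\Sigma$ through $e$, and a ball $B$ around $0$ with $\Sigma_B=\Sigma\cap\chi^{-1}(B)\subset U$. At a semisimple point of $\Sigma_B$ the stabilizer is a maximal torus, so the center of $\Gamma$ fixes the value of $f$. By continuity this holds on all of $\Sigma_B$. Hence each value of $f|_{\Sigma_B}$ is fixed by the full stabilizer, and $f|_{\Sigma_B}$ extends $\Gamma$-equivariantly to the regular part of $\chi^{-1}(B)$.

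By Hartogs' theorem it extends to $\chi^{-1}(B)$; recall that $G$ is closed in $End(\g)$. The extension agrees with $f$ near $e$, and hence near $n$. Invariance under $\f z$ and uniqueness follow from the identity theorem, since $\mathcal N$ is connected. \qed

\section{Construction of solutions over a reductive base}

In this section $\f s$ is reductive in $\g$, and all germs are taken at $0\in\f s^*$. With formal gauge transformations, the following theorem is contained in \cite{ES,PP,Pu}. We give a direct proof of the holomorphic statement. The Killing form is allowed to be degenerate on $\f s$.

\begin{thm}\label{redthm}
The map $R\mapsto W_R(0)$ induces a bijection from gauge classes of germs of solutions over $\f s$ to $Z_G(\f s)$-orbits of Lagrangian subalgebras $W$ with $W\cap\g=\f s$.
\end{thm}

Choose an $\f s$-invariant complement $\f m$ of $\f s$ in $\g$, and let $\sigma:\f s^*\to\f m^\perp$ be the isomorphism with $\la\sigma\lam,\cdot\ra|_{\f s}=\lam$. Let $P$ be the projection onto $\f m^\perp$ along $\f s^\perp$, so that $P^*$ projects onto $\f s$ along $\f m$. Let $\E$ be the Euler vector field. We call $R$ {\em radial} if $R(\lam)\sigma\lam=0$.

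\begin{lem}\label{radial}
For each equivariant germ $R$ there is a holomorphic gauge transformation $\gamma$ with $\gamma(0)=1$ such that $R^\gamma$ is radial.
\end{lem}
\pf Fix linear coordinates on $\f s^*$, and let $\mathcal B$ be the Banach algebra of power series with absolutely summable coefficients. Let $\mathcal X\subset\mathcal B\otimes\g$ be the closed subspace of equivariant $f$ with $f(0)=0$ and $\la f,\sigma\lam\ra=0$. Let $\mathcal X^1=\{f\in\mathcal X\mid\E f\in\mathcal B\otimes\g\}$, with norm $\|\E f\|$. Partial derivatives are bounded from $\mathcal X^1$ to $\mathcal B\otimes\g$. So, for equivariant $R\in\mathcal B\otimes\f{so}(\g)$ and $f\in\mathcal X^1$,
\[
N(R,f)=R^{\exp\ad f}\sigma\lam
\]
is a holomorphic map into $\mathcal X$, and $N(0,0)=0$.

By Equation (\ref{gauge}) and the derivative of $\la f,\sigma\lam\ra=0$, its derivative in $f$ at $(0,0)$ is $\E+P^*$. This is an isomorphism $\mathcal X^1\to\mathcal X$, because $P^*$ is a projection and $\la(\E+P^*)f,\sigma\lam\ra=\E\la f,\sigma\lam\ra$. The implicit function theorem proves the lemma for $R$ of small norm. In general, apply this to $tR(t\lam)$ with $t$ small. This rescaling, together with $\gamma(\lam)\mapsto\gamma(t\lam)$, preserves Equation (\ref{gauge}) and radiality. \qed

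\noindent{\bf Proof of Theorem \ref{redthm}.}
We show that each $W$ with $W\cap\g=\f s$ comes from exactly one radial solution. The theorem then follows from Lemma \ref{radial} and Equation (\ref{cov}), since the values $\gamma(0)$ range over $Z_G(\f s)$.

{\it Step 1}. The map $(u,v)\mapsto(v-u)/2$ sends $W$ onto $\f s^\perp$ with kernel $\f s$. So for $x\in\f s^\perp$ there is a unique $R_0x\in\f m$ with $(R_0x-x,R_0x+x)\in W$. Extend $R_0$ by zero on $\f m^\perp$. Then $R_0$ is skew and $\f s$-invariant, and $R_0P=P^*R_0=0$. A radial solution satisfies $R(0)P=0$, so $W_R(0)=W$ iff $R(0)=R_0$.

{\it Step 2}. Put $x=\sigma\lam$. If $R$ is radial, then $(\partial_yR)x=-RPy$ and $c(x,y)=P^*Ry$. By Equation (\ref{Y2}), the condition $Y(R)(x,\cdot,\cdot)=0$ becomes
\begin{equation}\label{ode}
\E R+RP+P^*R=\ad x-R\,(\ad x)\,R.
\end{equation}
The operator $X\mapsto XP+P^*X$ is diagonalizable with eigenvalues in $\{0,1,2\}$. Hence (\ref{ode}) has a unique formal solution with $R(0)=R_0$. It converges, being majorized by the solution of an equation $y=C+Ct(1+y^2)$. By uniqueness it is skew and equivariant. The function $u=Rx$ satisfies $(\E+P^*)u=-R[x,u]$ and $u(0)=0$. Its lowest Taylor term must therefore vanish, so $R$ is radial.

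{\it Step 3}. It remains to prove that $Y=Y(R)$ vanishes. View $R$ as a bivector $r$ and $Y$ as a trivector. Let $D=\sum x_i\wedge\partial/\partial\lam_i$, where $x_i$ is a basis of $\f s$ and $\lam_i=\lam(x_i)$. Then $Y$ is a fixed linear combination of $Dr$, the Schouten bracket $[r,r]$, and an invariant trivector. We have $D^2=0$ and $[r,[r,r]]=0$. By equivariance,
\[
\sum_i[x_i,r]\wedge\frac{\partial r}{\partial\lam_i}=\pm\sum_{i,j}\lam([x_i,x_j])\frac{\partial r}{\partial\lam_j}\wedge\frac{\partial r}{\partial\lam_i}=0.
\]
It follows that $DY$ is a constant multiple of $[r,Y]$.

Contract this identity with $\sigma\lam$. Since the contraction of $Y$ with $\sigma\lam$ is zero, we obtain $(\E+\deg)Y=A(\lam)Y$. Here $A(0)=0$, and $\deg$ counts the factors from $\f s$ in $\wedge^3(\f s\oplus\f m)$. So if $Y\ne0$, its lowest Taylor term is a constant in $\wedge^3\f m$. But the $\wedge^3\f m$-component of $Y(0)$ is its restriction to $\f s^\perp$, where the derivative terms of (\ref{Y}) vanish. There it is a multiple of the pairing of $[\Psi(0,x),\Psi(0,y)]$ with $\Psi(0,z)$, which is zero because $W$ is an isotropic subalgebra. \qed

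\section{Degenerations and the Jordan decomposition}

This section is devoted to the proof of

\begin{thm}\label{jd}
If a dynamical $r$-matrix over $\f l$ is holomorphic at $\mu$, then $\mu$ has a Jordan decomposition.
\end{thm}

We first let the base vary. Let $\f e=\g\ltimes\g$, with bracket and invariant form
\[
[(a,x),(b,y)]=([a,b],[a,y]-[b,x]),\qquad ((a,x),(b,y))=\la a,y\ra+\la b,x\ra.
\]
We identify $\g$ with the first factor. The Lagrangian subalgebras of $\f e$ are exactly the $K(\f l,\om)$, and $K(\f l,\om)\cap\g=\ker\om$. They form a compact variety. The element $t_\xi=\exp(0,\xi)$ of $G\ltimes\g$ acts by
\[
t_\xi K(\f l,\om)=K(\f l,\om+\la\xi,[\cdot,\cdot]\ra).
\]

The algebra $\f e$ acts on germs $F:(\g,0)\to\f{so}(\g)$, and $(a,x)$ annihilates $F$ iff
\[
\partial_{[a,\lam]-x}F(\lam)=[\ad a,F(\lam)].
\]
Pulling back along $\g\cong\g^*\to\f l^*$, a germ of a solution over $(\f l,\om)$ at $0$ is the same as a {\em pair} $(K,F)$: here $K=K(\f l,\om)$, and $F$ is a holomorphic germ, annihilated by $K$, with $Y(F)=0$. The group $G$ acts on pairs by conjugation. We topologize pairs by convergence of $K$ and of each Taylor coefficient of $F$. The conditions on a pair are closed for this topology.

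\begin{lem}\label{degen}
The closure of the $G$-orbit of any pair contains a pair $(K_0,F_0)$ such that the stabilizer $Q\subset G$ of $F_0$ is reductive.
\end{lem}
\pf Choose $(K_0,F_0)$ in the closure so that $Q$ has the largest possible rank. Let $T$ be a maximal torus of $Q$. Write $Z_G(T)=TZ$, with $Z$ connected reductive and $T\cap Z$ finite. Fix a compact form of $Z$, with Lie algebra $\f u$, and a Hermitian metric on $\g$ invariant under it.

For large $N$, the group $Q$ is the stabilizer of the $N$-jet $v_N$ of $F_0$. Suppose $Q$ is not reductive. By (F1) and (F2), $Zv_N$ is not closed. By (F3), $v_N$ has only nonnegative weights for a nontrivial cocharacter of $Z$. Conjugating the cocharacter within its parabolic subgroup preserves this property. We may thus take its generator in $i\f u$, and we rescale it to a unit vector $h_N$.

Let $h$ be a limit point of the $h_N$. For $t\geq0$, the operator $e^{-th_N}$ does not increase the norm of any Taylor coefficient of $F_0$ of order at most $N$. Hence $e^{-th}$ increases the norm of none, and $F_1=\lim_{t\to\infty}e^{-th}F_0$ exists. It is holomorphic, being the average of $F_0$ over the closure of $e^{i\mathbb Rh}$. Along a subsequence, $e^{-th}K_0$ converges too. Now $F_1$ is fixed by $T$ and by a nontrivial torus in $Z$. This contradicts the choice of $F_0$. \qed

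The next proposition is where the coupling constant matters. It fails for $\epsilon=0$, as $F_0=0$ shows.

\begin{pro}\label{key}
Let $(K_0,F_0)$ be a pair such that the stabilizer $Q$ of $F_0$ is reductive, with Lie algebra $\f q$. Then $[\f q,\f q]\subset K_0\cap\g\subset\f q$.
\end{pro}
\pf Let $\f a\subset\f e$ be the subalgebra annihilating $F_0$. Then $\f a\cap\g=\f q$ and $\f a^\perp\subset K_0\subset\f a$, and $\f a^\perp$ is an ideal of $\f a$. It suffices to show that each simple ideal $\f k$ of $\f q$ lies in $\f a^\perp$.

{\it Step 1}. Let $\f l_1$ be the projection of $\f a^\perp$ to the first factor. Then $(0,x)\in\f a$ iff $x\perp\f l_1$, so $F_0$ is the pull-back of a function on $\f l_1^*$. Since $(\f a\cap\g)^\perp=\f a^\perp+\g$, the subalgebra $\f a^\perp+\f q$ is Lagrangian. It equals $K(\f l_2,\om)$, where $\f l_2=\f l_1+\f q$ and $\ker\om=\f q$. Thus $F_0$ is a solution over $(\f l_2,\om)$, and $\f l_1$ is an ideal of $\f l_2$.

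{\it Step 2}. We claim that $\f k\subset\f l_1$. Otherwise the ideal $\f l_1\cap\f q$ of $\f q$ commutes with $\f k$, and so is orthogonal to $\f k$. Choose a $\f q$-invariant complement $\f m$ of $\f l_1\cap\f q$ in $\f l_1$, and a Cartan subalgebra $\f t$ of $\f q$. Then
\[
\f l_2=\f t\oplus\Big(\f m\oplus\sum_\alpha\f q_\alpha\Big).
\]
Lemma \ref{red} applies at small regular $\lam\in\f t^*$. It gives a solution $R=F_0+\rho_{\f m}+\rho_{\f q}$ over $\f t$. The two terms $\rho$ come from the $\om_\lam$-orthogonal summands $\f m$ and $\sum\f q_\alpha$.

Let $\alpha$ be a root of $\f k$. Choose $e_{\pm\alpha}\in\f q_{\pm\alpha}$ with $\la e_\alpha,e_{-\alpha}\ra=1$, and put $h=[e_\alpha,e_{-\alpha}]$ and $\xi=\la h,\cdot\ra|_{\f t}$. Then $\alpha(h)=\la h,h\ra\neq0$. As an element of $\f l_2^*$, $\xi$ vanishes on $\f l_1$, which contains $[\f m,\f m]$. So $F_0$ and $\rho_{\f m}$ are constant on the line $\lam+u\xi$. On the $\f t$-weight space $\g_\alpha$ of $\g$, we have $\rho_{\f q}(\lam)x=\la x,e_{-\alpha}\ra e_\alpha/\lam(h)$. Consequently $X(u)=R(\lam+u\xi)|_{\g_\alpha}$ satisfies
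\begin{equation}\label{rat}
\operatorname{tr}X(u)=const+\frac1{\lam(h)+u\,\alpha(h)}.
\end{equation}

On the other hand, take $x=h$ and $y\in\g_\alpha$ in Equation (\ref{Y2}). Then $\partial_y=0$, and $c(h,y)=0$ because $Rh\in\g^{\f t}$. We get
\[
X'=[\ad(Rh),X]+\alpha(h)(1-X^2).
\]
A $u$-dependent conjugation removes the first term. Thus $X(u)$ is conjugate to $(X(0)+w)(1+wX(0))^{-1}$, where $w=\tanh(\alpha(h)u)$. So $\operatorname{tr}X(u)$ continues to a periodic meromorphic function of $u$. This contradicts (\ref{rat}), and the claim follows.

{\it Step 3}. For $b,b'\in\f k$, choose $(b,y),(b',y')\in\f a^\perp$. Then $(b,0)$ and $(0,y')$ lie in $\f a$. Hence $\f a^\perp$ contains
\[
[(b,0),(b',y')]=([b,b'],[b,y'])\quad\mbox{and}\quad[(b,y),(0,y')]=(0,[b,y']).
\]
So it contains $([b,b'],0)$, and therefore all of $\f k$. \qed

\noindent{\bf Proof of Theorem \ref{jd}.}
Let $R$ be the given solution and $K=K(\f l,\mu([\cdot,\cdot]))$. By the last two results, there are $G$-conjugates $K_j$ of $K$ converging to some $K_0$ with
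\[
\f s_0:=K_0\cap\g=\f k\oplus\f z_0,
\]
where $\f k$ is semisimple and $\f z_0\subset\g^{\f k}$ is toral.

{\it Step 1}. Identify $K_j$ with $K_0$ by linear maps tending to the identity. By (F4), there are $d_j\to1$ in $G\ltimes\g$ such that $K_j'=d_j^{-1}K_j$ contains $\f k$.

The Killing form is nondegenerate on $\f k\oplus\g^{\f k}$, which contains $\f s_0$. Taking orthogonal complements, we find $\g+(0,\f k\oplus\g^{\f k})+K_0=\f e$. Since $K_j'\to K_0$, the implicit function theorem with parameters gives, for large $j$,
\[
d_j=g_j\,t_{\eta_j}\,t_{\eta_j'}\exp\kappa_j,\qquad g_j\in G,\ \eta_j\in\f k,\ \eta_j'\in\g^{\f k},\ \kappa_j\in K_j',
\]
with all factors tending to $1$. Put $K_j''=t_{\eta_j'}K_j'$. Then $\f k\subset K_j''$, $K_j''\to K_0$, and $t_{\eta_j}K_j''$ is $G$-conjugate to $K$.

{\it Step 2}. We take $j$ large and drop the index. After conjugating $\f l$, $\mu$ and $R$, we have $K=t_\eta K''$, where $K''=K(\f l,\om)$ and $\om(\f k,\f l)=0$. In particular $\om$ is $\f k$-invariant. Put $\f v=(\f k\oplus\g^{\f k})^\perp$, so that $[\f k,\f v]=\f v$ and
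\[
\f l=\f k\oplus(\f l\cap\g^{\f k})\oplus(\f l\cap\f v).
\]
For $\zeta\in\f k$, the three summands are orthogonal for $\om^\zeta=\om+\la\zeta,[\cdot,\cdot]\ra$. On the second summand, $\om^\zeta=\om$. Hence
\begin{equation}\label{ker}
t_\zeta K''\cap\g=\ker\om^\zeta=\f k^\zeta\oplus\f z\oplus\f v_\zeta,
\end{equation}
where $\f v_\zeta\subset\f v$, and $\f z\subset\g^{\f k}$ does not depend on $\zeta$.

{\it Step 3}. Let $\eta=\zeta+n$ be the usual Jordan decomposition in $\f k$. The group of $\f k$ preserves $K''$ and $\f v$. It conjugates $\zeta$ to an element $\zeta'$ of a fixed Cartan subalgebra of $\f k$, and $\zeta'\to0$ as $j\to\infty$. So $t_{\zeta'}K''\to K_0$, and every limit of unit vectors of $\ker\om^{\zeta'}$ lies in $\f s_0$. Now $\f s_0\cap\f v=0$, and $\f s_0\cap\g^{\f k}=\f z_0$ has no nonzero nilpotent element. For large $j$ it follows that $\f v_\zeta=0$, and that $\f z$ has no nonzero nilpotent element.

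By Equation (\ref{ker}) for $\eta$ and Lemma \ref{W}, $\f z=W_R(\mu)\cap\g\cap\g^{\f k}$. By Theorem \ref{kar}, $\f z$ contains the nilpotent parts of its elements. Hence $\f z$ is toral.

Finally put $\nu=\mu-\la n,\cdot\ra|_{\f l}$. Then $\f l_\nu=\ker\om^\zeta=\f k^\zeta\oplus\f z$ is reductive in $\g$, and its derived algebra contains $n$. \qed

\section{Lagrangian subalgebras and the classification}

We first list the Lagrangian subalgebras that will occur. Fix opposite Borel subalgebras $\f b^\pm$, with Cartan subalgebra $\f h$ and simple roots $\Pi$. For $S\subset\Pi$, let $\f p_S^\pm\supset\f b^\pm$ be the standard parabolic subalgebras, with nilradicals $\f n_S^\pm$ and semisimple part $\g_S$. Call $W(\f p_S^+,\f p_T^-,\theta,V)$ {\em standard} if $\theta(\f b^\pm\cap\g_S)=\f b^\pm\cap\g_T$.

Such a $\theta$ amounts to an isometry $d:S\to T$, that is, a generalized Belavin--Drinfeld triple \cite{S}, together with a nonzero scalar for each root in $S$. Let $S_0$ be the largest subset of $S$ with $d(S_0)=S_0$. The next statement can be extracted from the orbit classification in \cite{EL}. We include an inductive proof of the same kind.

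\begin{pro}\label{list}
For a Lagrangian subalgebra $W$, the algebra $W\cap\g$ is reductive in $\g$ iff $W$ is $G$-conjugate to a standard one. For standard $W$,
\begin{equation}\label{s}
W\cap\g=\g_{S_0}^{\,\theta}+(W\cap\f h).
\end{equation}
\end{pro}
\pf A standard $W$ is graded by the height of roots. If $x\in W\cap\g$ has positive height, then $x\in\g_T$, and $x$ is the image under $\theta$ of its $\g_S$-component. So $d$ permutes the roots occurring in $x$, whence $x\in\g_{S_0}^\theta$. Negative heights are similar, and (\ref{s}) follows. The automorphism $\theta|_{\g_{S_0}}$ is semisimple, and $W\cap\f h$ is the sum of $\f h\cap\g_{S_0}^\theta$ and a subspace centralizing $\g_{S_0}$. So (\ref{s}) is reductive in $\g$.

Conversely, let $W=W(\f p,\f p',\theta,V)$ with $W\cap\g$ reductive in $\g$. Let $\f c$ be the algebra of all $x\in\f p\cap\f p'$ whose image in $\bar{\f p}$ is carried by $\theta$ to its image in $\bar{\f p}'$. It contains $W\cap\g$, and its nilpotent elements lie in $W\cap\g$. Hence
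\begin{quote}
$(*)$ $\f c$ has no nonzero ideal consisting of nilpotent elements.
\end{quote}
We show by induction on $\dim\g$ that any triple $(\f p,\f p',\theta)$ satisfying $(*)$ is conjugate to one in standard position.

By $(*)$ the nilradicals of $\f p$ and $\f p'$ meet trivially. So $\f p+\f p'=\g$, and we may assume that $\f p=\f p_S^+$ and $\f p'=\f p_T^-$. Suppose first that $S=\Pi$. Then $\f c=\g^\theta$, and the logarithm of the unipotent part of $\theta$ is a central nilpotent element of $\f c$. So $\theta$ is semisimple, and it preserves a pair of opposite Borel subalgebras \cite[Theorem 7.5]{St}.

Otherwise, consider the parabolic subalgebras $\f p_1=\theta^{-1}(\f p_S^+\cap\g_T)$ and $\f p_1'=\f p_T^-\cap\g_S$ of $\g_S$. The map $\theta$ induces $\theta_1:\bar{\f p}_1\to\g_{S\cap T}=\bar{\f p}_1'$. Let $\f c_1$ be the algebra of this triple; the projection $\f p\to\g_S$ maps $\f c$ into $\f c_1$. If $u\in\f c_1$ is nilpotent, then $u=u_0+u_-$ and $\theta u=u_0+u_+$, with $u_0\in\g_{S\cap T}$, $u_-\in\f n_T^-$ and $u_+\in\f n_S^+$. So $u$ lifts to $u_0+u_-+u_+\in\f c\cap[\f p,\f p]$. An ideal of nilpotent elements of $\f c_1$ is thus the image of its preimage in $\f c\cap[\f p,\f p]$, which is an ideal of nilpotent elements of $\f c$. Hence $\f c_1$ satisfies $(*)$.

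By induction, the new triple is standard for some opposite Borel subalgebras $\f b_1^+\subset\f p_1$ and $\f b_1^-\subset\f p_1'$ of $\g_S$. Conjugating by the group of $\f p_1'$, we may assume $\f b_1^\pm=\f b^\pm\cap\g_S$. Then $\theta\f b_1^+$ lies in $\f p_S^+\cap\g_T$ and has the standard image in $\g_{S\cap T}$. So it equals $\f b^+\cap\g_T$. The opposite algebra $\theta\f b_1^-$ is therefore $g(\f b^-\cap\g_T)$, with $g$ in the unipotent group of $\f b^+\cap\g_T$. The condition on $\theta_1$ forces $g\in\exp(\f n_S^+\cap\g_T)$. Conjugation by $g^{-1}$ preserves $\f p$ and $\f p'$ and replaces $\theta$ by $g^{-1}\theta$, which is standard. \qed

We can now state the main result.

\begin{thm}\label{main}
Let $\f l$ be any subalgebra of a complex semisimple Lie algebra $\g$, and let $\mu\in\f l^*$. If $\mu$ has no Jordan decomposition, then no dynamical $r$-matrix over $\f l$ is holomorphic at $\mu$. If (\ref{jordan}) is a Jordan decomposition, then every germ at $\mu$ continues analytically along the segment from $\mu$ to $\nu$, and the following sets are in bijection:
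\begin{enumerate}
\item gauge classes of germs at $\mu$ of dynamical $r$-matrices over $\f l$;
\item gauge classes of germs at $0$ of dynamical $r$-matrices over $\f s$;
\item $Z_G(\f s)$-orbits of Lagrangian subalgebras $W\subset\g\oplus\g$ with $W\cap\g=\f s$.
\end{enumerate}
The map from (1) to (3) is $R\mapsto W_R(\nu)$. Every $W$ in (3) is conjugate to a standard one, and the three sets are nonempty iff $\f s$ is conjugate to an algebra (\ref{s}).
\end{thm}
\pf The first assertion is Theorem \ref{jd}. Given (\ref{jordan}), put $\om=\nu([\cdot,\cdot])$ and translate $\nu$ to the origin. Choose an $\f s$-invariant complement $\f m$ of $\f s$ in $\f l$ which is orthogonal to $[\f s,\f s]$. Then $\mu$ becomes the point $n$ of $\f s^*$.

The Pfaffian of $\om_\lam|_{\f m}$ is an $[\f s,\f s]$-invariant polynomial on $\f s^*$, and it is nonzero at $0$. So it has no zero on $\mathcal N$, and Lemma \ref{red} applies at every point of $\mathcal N$. By Lemma \ref{cone}, solutions and gauge transformations over $\f s$ have the same germs at $n$, along $\mathcal N$, and at $0$; the equations persist by analytic continuation. This gives the continuation to $\nu$ and the bijection between (1) and (2). The rest follows from Theorem \ref{redthm} and Proposition \ref{list}. \qed

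The correspondence is constructive: given $W$, solve Equation (\ref{ode}), subtract $\rho$, and extend by equivariance. For $\f l=\f h$ we have $\f s=\f h$, and $Z_G(\f h)$ fixes each $W$. We thus recover the correspondence of \cite{LX}.

\medskip\noindent{\bf Remark.} Points of $\f s^*$ with toral stabilizer accumulate at $n$. By Theorem \ref{jd}, whose proof uses no gauge transformations, points with toral stabilizer are therefore dense in the domain of any solution. At such points Lemma \ref{red} reduces the properties of the action (\ref{gauge}) to the abelian case, where $\tau=0$. This checks our signs independently of the conventions in \cite{ES}.

\begin{cor}
There is a dynamical $r$-matrix over $\f l$ holomorphic at $0$ iff $\f l$ is conjugate to an algebra (\ref{s}). In that case $\f l$ is reductive in $\g$, and the gauge classes at $0$ correspond to the $Z_G(\f l)$-orbits of Lagrangian subalgebras $W$ with $W\cap\g=\f l$.
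\end{cor}
\pf In (\ref{jordan}), $\nu$ vanishes on $[\f s,\f s]$. So $\mu=0$ forces $n=0$, $\nu=0$ and $\f s=\f l$. \qed

\begin{cor}\label{exist}
The following statements are equivalent:
\begin{enumerate}
\item $\f l$ carries a dynamical $r$-matrix on some nonempty open subset of $\f l^*$;
\item some stabilizer $\f l_\lam$ is reductive in $\g$;
\item some stabilizer $\f l_\lam$ is toral.
\end{enumerate}
\end{cor}
\pf Theorem \ref{jd} shows that (1) implies (2). If $\f s=\f l_\nu$ is reductive in $\g$, then adding to $\nu$ a small regular semisimple element of $\f s^*$ gives a toral stabilizer. If $\f l_\lam$ is toral, it lies in a Cartan subalgebra. The standard constant $r$-matrix is then a solution over $\f l_\lam$, and Lemma \ref{red} gives one over $\f l$. \qed

Condition (2) is the quasi-reductivity studied in \cite{DKT}, with the additional requirement that the stabilizer be reductive in $\g$. For parabolic subalgebras the two notions agree. So the parabolic subalgebras of a simple $\g$ which carry a dynamical $r$-matrix are the quasi-reductive ones, whose classification is completed in \cite{BM}. They include the Borel subalgebras. For a proper parabolic subalgebra, no solution is regular at $0$.

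If $\f l$ is Frobenius and $\f l_\mu=0$, then $\f s=0$. The gauge classes at $\mu$ are then the conjugacy classes of the constant $r$-matrices of \cite{BD}.

Finally, the word ``reductive'' cannot be dropped on the side of Lagrangian subalgebras. Let $e$ be a regular nilpotent element. The graph of $\exp\ad e$ is a Lagrangian subalgebra which meets the diagonal in $\g^e$. But $\g^e$ is abelian and not toral, so by Corollary \ref{exist} it carries no dynamical $r$-matrix at all.

\end{document}
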